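\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newcommand{\pof}{\noindent{\em Proof: }}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bN}{\mathbb N}
\newcommand{\bR}{\mathbb R}
\newcommand{\ba}{\mathbf a}
\newcommand{\br}{\mathbf r}
\newcommand{\bc}{\mathbf c}
\newcommand{\bg}{\mathbf g}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\un}{\underline}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{Positivity for quantum matrices by linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The structure constants of the dual canonical basis of the quantum
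matrix algebra are shown to have nonnegative coefficients by an
elementary argument. They are identified with coefficients in the Hecke
algebra, which are read off from a filtration of bimodules over a
polynomial ring. Their signs come from an induction on real quadratic
forms. No geometry and no earlier positivity theorem is used. The
positivity of the coproduct of the modified quantum enveloping algebra
of type $A$ follows by duality.
\end{abstract}

\maketitle

\section{Introduction}

Jakobsen and Zhang \cite{jz} proved that the dual canonical basis of
$O_q(M(n))$ multiplies with nonnegative coefficients. From this they
deduced the positivity of the coproduct of the modified quantum
enveloping algebra of type $A$, conjectured in \cite[25.4.2]{lu}. They
embed the basis into the dual canonical basis of $U_q(A_{2n-1})^-$ and
quote Lusztig's positivity theorem \cite[14.4.13]{lu}, which depends on
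the decomposition theorem for perverse sheaves. The coproduct was also
treated by Grojnowski (unpublished) and by Fan and Li \cite{fl}, who use
Braden's theorem on hyperbolic localization. Fang and He \cite{fh} have
settled all symmetric types, again by reduction to Lusztig's theorem.

The purpose of this paper is to prove the theorem of Jakobsen and Zhang
(Theorem~\ref{main}) without any such input. Apart from standard
algebra, we assume only the definition of the basis and the first
properties of the Hecke algebra recalled in Section 2. For the passage
to the coproduct we quote, as \cite{jz} does, an identification of bases
from \cite{z}.

The argument owes much to earlier work. The relation between quantum
matrices and Kazhdan--Lusztig bases is known; see \cite{du,br}. It
reduces the theorem to a statement in the Hecke algebra
(Theorem~\ref{hecke}) which Grojnowski and Haiman \cite{gh} proved
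geometrically. The bimodules, the filtration by supports, the reordering
of its steps and the Hom formula in Section 3 are due to Soergel
\cite{so}. Xie and Zhou \cite{xz} obtained the parabolic filtration for
$\tau=e$ and all Coxeter groups, and the change of action in
Proposition~\ref{filt} appears in their paper. Theorem~\ref{ind} is a
form of the theorem of Elias and Williamson \cite{ew} for $S_d$. From
them, and through them from \cite{dm}, we take the induction on
Hodge--Riemann relations, the induced forms, the operator $L_\zeta$ and
the factorization of $L$.

What we add are three shortcuts. The filtration is split by division
with remainder, so that none of Soergel's theory has to be assumed. The
Rouquier complexes of \cite{ew} are replaced by a single map $\delta$.
Finally, the limit and continuity arguments of \cite{ew}, together with
the separate proofs of hard Lefschetz, are replaced by one quadratic form
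$Q$ and a look at its smallest eigenvalue.

\section{The basis and the Hecke algebra}

The algebra $O_q(M(n))$ over $\mathbb Q(q^{1/2})$ has generators $Z_{ij}$
and, for $i<k$ and $j<l$, the relations
\begin{equation}\label{rel}
\begin{gathered}
Z_{il}Z_{ij}=qZ_{ij}Z_{il},\qquad Z_{kj}Z_{ij}=qZ_{ij}Z_{kj},\qquad
Z_{kj}Z_{il}=Z_{il}Z_{kj},\\
Z_{kl}Z_{ij}=Z_{ij}Z_{kl}+(q-q^{-1})Z_{il}Z_{kj}.
\end{gathered}
\end{equation}
The bar action is the anti-automorphism which fixes the $Z_{ij}$ and
inverts $q^{1/2}$. For $A\in M_n(\bN)$, let $Z^A=\prod Z_{ij}^{a_{ij}}$
in lexicographic order, and put
\[
Z(A)=q^{e(A)/2}Z^A,\qquad
e(A)=\sum_{i,\ j<l}a_{ij}a_{il}+\sum_{i<k,\ j}a_{ij}a_{kj}.
\]
Let $\cL=\bigoplus_A\bZ[q^{-1}]Z(A)$. The dual canonical basis $B^*$ of
\cite{jz} consists of bar invariant elements $b(A)\in Z(A)+q^{-1}\cL$,
unitriangular with respect to the $Z(A)$. They form a
$\bZ[q^{-1}]$-basis of $\cL$. Hence $0$ is the only bar invariant element
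of $q^{-1}\cL$.

Let $W=S_d$, with simple reflections $s_i$, length function $\ell$ and
longest element $w_0$. The Hecke algebra $\cH$ over $\bZ[q^{\pm1}]$ has
the standard basis $H_w$, with $H_s^2=1+(q-q^{-1})H_s$, and the
involution $\bar q=q^{-1}$, $\overline{H_w}=H_{w^{-1}}^{-1}$. Let $C_w$
be the unique bar invariant element of
$H_w+\sum_{y<w}q^{-1}\bZ[q^{-1}]H_y$. Then $C_s=H_s+q^{-1}$, and the
recursion which constructs these elements \cite[\S2]{kl} gives
\begin{equation}\label{kl}
C_wC_s=(q+q^{-1})C_w\ \text{ if }ws<w,\qquad
C_wC_s\in C_{ws}+\sum_{\ell(y)\le\ell(w)}\bZ C_y\ \text{ if }ws>w.
\end{equation}
For the bilinear form $(H_x,H_y)=\delta_{xy}$, left and right
multiplication by $H_s$ are self-adjoint, and
\begin{equation}\label{orth}
(C_x,C_y)\in\delta_{xy}+q^{-1}\bZ[q^{-1}].
\end{equation}
Let $\{D_w\}$ be the basis dual to $\{C_w\}$, so that
$D_w\in H_w+\sum_yq^{-1}\bZ[q^{-1}]H_y$. Since
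$H_{w_0}\overline{H_x}=H_{w_0x}$, we have
$(H_{w_0}^2\bar h,\overline{h'})=\overline{(h,h')}$. Taking $h=D_w$ and
$h'=C_y$ gives
\begin{equation}\label{dbar}
H_{w_0}^2\overline{D_w}=D_w.
\end{equation}

The group $W$ permutes the positions of words $\ba\in\{1,\dots,n\}^d$.
The algebra $\cH$ acts in the usual way on the free module with basis
$v_\ba$: for $s=s_i$, the vector $H_sv_\ba$ is
\[
v_{s\ba}\ \text{ if }a_i<a_{i+1},\qquad qv_\ba\ \text{ if }a_i=a_{i+1},
\qquad v_{s\ba}+(q-q^{-1})v_\ba\ \text{ if }a_i>a_{i+1}.
\]
Define a bilinear map by
$Z(v_\ba,v_{\ba'})=Z_{a_1a'_1}\cdots Z_{a_da'_d}$. The relations
(\ref{rel}) say that $Z(H_sv,v')=Z(v,H_sv')$.

Fix weakly increasing words $\br,\bc$. Let $W_\br,W_\bc$ be their
stabilizers, whose longest elements have lengths $N_\br,N_\bc$. Put
\[
\Phi(h)=q^{-(N_\br+N_\bc)/2}Z(v_\br,hv_\bc),\qquad h\in\cH.
\]
To $w\in W$ attach the matrix $A$ whose entry $a_{kl}$ counts the
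positions at which $\br$ has the letter $k$ and $w\bc$ has the letter
$l$. This matches the double cosets $W_\br wW_\bc$ with the matrices
whose row and column sums are the letter multiplicities of $\br$ and
$\bc$. Let $w_A$ be the longest element of the double coset of $A$.

\begin{Lem}\label{phi}
$\Phi(D_{w_A})=b(A)$, and $\Phi(D_w)=0$ for all other $w$.
\end{Lem}

\pof If $w$ is shortest in the double coset of $A$, then
$Z(v_\br,H_wv_\bc)=Z^A$ and
\[
\ell(w_A)-\ell(w)=N_\br+N_\bc-\sum_{k,l}\binom{a_{kl}}2
=\frac{N_\br+N_\bc+e(A)}2.
\]
Multiplying $h$ by $H_s$, on the left for $s\in W_\br$ or on the right
for $s\in W_\bc$, multiplies $\Phi(h)$ by $q$. Thus
$\Phi(H_w)=q^{\ell(w)-\ell(w_A)}Z(A)$ on the whole double coset. So the
asserted equalities hold modulo $q^{-1}\cL$, and it remains to see that
$\Phi(D_w)$ is bar invariant.

Let $v\mapsto v^\circ$ be the antilinear map which reverses words. Then
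$\overline{Z(v,v')}=Z(v^\circ,v'^\circ)$ and
$(H_{s_i}v)^\circ=H_{s_{d-i}}^{-1}v^\circ$. Moreover
$H_{s_{d-i}}H_{w_0}=H_{w_0}H_{s_i}$ and
$H_{w_0}v_\bc=q^{N_\bc}v_\bc^\circ$. Hence
$(hv_\bc)^\circ=q^{-N_\bc}H_{w_0}\bar hv_\bc$, and likewise for $\br$.
This gives $\overline{\Phi(h)}=\Phi(H_{w_0}^2\bar h)$, and (\ref{dbar})
finishes the proof. \qed

\medskip

For a set $J$ of simple reflections, let $W_J$ and $\cH_J$ be the
parabolic subgroup and subalgebra. Let $W^J$ be the set of shortest
representatives of $W/W_J$. The products $H_\sigma C_u$, with
$\sigma\in W^J$ and $u\in W_J$, form a basis of $\cH$.

\begin{Prop}\label{dict}
Up to a power of $q^{1/2}$, each nonzero structure constant of $B^*$ is
the coefficient of some $H_\sigma C_u$ in some $C_wH_\tau$, where
$\sigma,\tau\in W^J$ and $u\in W_J$, for suitable $d$ and $J$.
\end{Prop}

\pof Write $b(A')=\Phi'(D_{u'})$ and $b(A'')=\Phi''(D_{u''})$, using
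words $\br',\bc'$ of length $d'$ and $\br'',\bc''$ of length $d''$. Put
$d=d'+d''$, $W_J=S_{d'}\times S_{d''}$ and $u=(u',u'')$. Let
$\sigma,\tau$ be the shortest permutations which sort the concatenations
$\br'\br''$, $\bc'\bc''$ into weakly increasing words $\br,\bc$. They lie
in $W^J$, and $v_{\br'\br''}=H_{\sigma^{-1}}v_\br$,
$v_{\bc'\bc''}=H_{\tau^{-1}}v_\bc$. With
$g=D_{u'}\otimes D_{u''}\in\cH_J$ we obtain, up to a power of $q^{1/2}$,
\[
b(A')b(A'')=\Phi(H_\sigma gH_{\tau^{-1}})
=\sum_A(H_\sigma g,C_{w_A}H_\tau)\,b(A).
\]
The last step is Lemma~\ref{phi}. Since
$C_{(y',y'')}=C_{y'}\otimes C_{y''}$, pairing with $H_\sigma g$ extracts
the coefficient of $H_\sigma C_u$. \qed

\section{The filtration}

Let $R=\bR[x_1,\dots,x_d]$, with $\deg x_j=2$ and $w(x_j)=x_{w(j)}$. All
$R$-bimodules are graded, and juxtaposition means $\otimes_R$. The shift
$(1)$ lowers degrees by one. A free right module with generators in
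degrees $k_j$ has graded rank $\sum q^{-k_j}$. On a bimodule, $x_j$
denotes left multiplication by the $j$th variable and $z_j$ right
multiplication. We write $\un X=X\otimes_R\bR$ for the reduction of $X$
modulo positive degree polynomials on the right.

Let $R_w$ be $R$ with its left action twisted by $w^{-1}$, so that
$R_wR_y=R_{wy}$. For $s=s_i$ put $B_s=R\otimes_{R^s}R(1)$. As a right
module, $B_sX$ is a sum of two shifted copies of $X$. The maps
$1\mapsto x_i\otimes1-1\otimes x_{i+1}$ and $f\otimes g\mapsto s(f)g$
give an exact sequence
\begin{equation}\label{ses}
0\to R(-1)\to B_s\to R_s(1)\to0,
\end{equation}
which splits as a sequence of right modules. A {\em Bott--Samelson
bimodule} is a product $B=B_{s_{i_1}}\cdots B_{s_{i_r}}$. A {\em Soergel
bimodule} is a direct summand of a finite sum of shifts of such products.

Fix $J$ and $\tau\in W^J$, and let $X=BR_\tau$. Extend scalars on the
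right to the fraction field of $R$. By (\ref{ses}), the result is a
direct sum of spaces $X_w$, where $x_{w(j)}=z_j$ on $X_w$ for all $j$.
Multiplying by $B_s$ turns the index $w$ into the two indices $w$ and
$sw$. For $\sigma\in W^J$, call $\bigoplus_{w\in\sigma W_J}X_w$ the
{\em $\sigma$-part}.

Choose a weakly increasing word $\bg$ of integers with stabilizer $W_J$,
and identify $\sigma\in W^J$ with the word $\sigma\bg$. A total order on
$W^J$ is {\em admissible} if interchanging two letters which stand in
increasing order always gives a later word. The lexicographic order is
an example. For an initial segment $I$, let $X_I$ be the intersection of
$X$ with the sum of the $\sigma$-parts, $\sigma\in I$. Put
$X^\sigma=X_{\le\sigma}/X_{<\sigma}$.

\begin{Lem}\label{order}
If all $X^\sigma$ are free right modules for one admissible order, then
they do not depend on the admissible order.
\end{Lem}

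\pof Any two linear extensions of a finite poset are connected by
interchanges of incomparable neighbours. Let $\sigma,\sigma'$ be such
neighbours, and let $E$ be the subquotient of $X$ belonging to the two of
them. It is a free right module. It suffices to show that the projection
$P$ onto the $\sigma$-part preserves $E$. For this we show that no
irreducible polynomial $p$ divides a denominator of the matrix of $P$.

Let $w\in\sigma W_J$ and $y\in\sigma'W_J$. The two words do not differ
by a transposition, so $w^{-1}(j)\ne y^{-1}(j)$ for at least three values
of $j$. At most two of the corresponding differences
$z_{w^{-1}(j)}-z_{y^{-1}(j)}$ are divisible by $p$. Choose $j=j(w,y)$ so
that this difference is not. Then
\[
P=1-\prod_w\Big(1-\prod_y
\frac{x_j-z_{y^{-1}(j)}}{z_{w^{-1}(j)}-z_{y^{-1}(j)}}\Big),
\]
and the denominators are prime to $p$. \qed

\begin{Prop}\label{filt}
Let $B=B_{s_{i_1}}\cdots B_{s_{i_r}}$. Each bimodule
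\[
Y_\sigma(B)=R_{\sigma^{-1}}(BR_\tau)^\sigma\big(\ell(\tau)-\ell(\sigma)\big)
\]
is a direct sum of shifted products of the $B_s$ with $s\in J$. The
decomposition can be chosen so that replacing $B_s$ by $C_s$ and $(1)$ by
$q$ gives elements $h_\sigma\in\cH_J$ with
$C_{s_{i_1}}\cdots C_{s_{i_r}}H_\tau=\sum_\sigma H_\sigma h_\sigma$.
\end{Prop}

\pof The case $r=0$ is clear. We pass from $X=BR_\tau$ to $B_sX$, where
$s=s_i$, and write $Y_\sigma=Y_\sigma(B)$. By Lemma~\ref{order} we may
use any admissible order. Order the words $\ba$ lexicographically by
\[
(a_1,\dots,a_{i-1},\ a_i+a_{i+1},\ a_{i+2},\dots,a_d,\ a_i).
\]
This order is admissible, and each orbit of $s$ is an interval. If $I$ is
an $s$-stable initial segment, then $(B_sX)_I=B_sX_I$, because
$B_s(X/X_I)$ is torsion free on the right and has no parts in $I$. So if
$E$ is the subquotient of $X$ belonging to an orbit of $s$, then $B_sE$
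is the corresponding subquotient of $B_sX$.

Suppose that the orbit is the single word $\sigma\bg$. Then
$s\sigma=\sigma s'$ with $s'\in J$, and $B_sR_\sigma\cong R_\sigma B_{s'}$.
Thus $Y_\sigma(B_sB)\cong B_{s'}Y_\sigma$, in agreement with
$C_sH_\sigma=H_\sigma C_{s'}$.

Otherwise the orbit is $\sigma<s\sigma$, with
$\ell(s\sigma)=\ell(\sigma)+1$. Let $G\subset\{1,\dots,d\}$ be the
$W_J$-orbit of $\sigma^{-1}(i)$; it does not contain $\sigma^{-1}(i+1)$.
Consider on $E$ the operators
\[
\xi=\sum_{j\in G}z_j-\sum_{j\in\sigma G,\ j\ne i}x_j,\qquad
\eta=x_i+x_{i+1}-\xi.
\]
The pair $(\xi,\eta)$ equals $(x_i,x_{i+1})$ on the $\sigma$-part and
$(x_{i+1},x_i)$ on the $s\sigma$-part. Let $E'$ be $E$ with the left
actions of $x_i,x_{i+1}$ replaced by $\xi,\eta$. The action of $R^s$ is
unchanged, so $B_sE=B_sE'$. As $E'$ has only a $\sigma$-part,
(\ref{ses}) gives
\begin{equation}\label{two}
(B_sX)^\sigma\cong E'(-1),\qquad (B_sX)^{s\sigma}\cong R_sE'(1).
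\end{equation}

We claim that the sequence $0\to X^\sigma\to E'\to R_sX^{s\sigma}\to0$
splits. The operator $x_i-\eta$, formed with the original $x_i$, maps $E$
into $X^\sigma$ and equals $x_i-x_{i+1}$ on $X^\sigma$. After
multiplication by $R_{\sigma^{-1}}$, we therefore have an exact sequence
$0\to U\to E''\to V\to0$ and a bimodule map $\psi:E''\to U$. Here $U,V$
are shifts of $Y_\sigma,Y_{s\sigma}$, and $\psi|_U$ is left
multiplication by $\alpha=\sigma^{-1}(x_i-x_{i+1})$.

Let $t$ be the average of the $x_j$, $j\in G$. Let $R_0$ be the
subalgebra generated by the $x_j-t$ for $j\in G$ and the $x_j$ for
$j\notin G$. Then $R=R_0[t]$ and $\alpha\in t+R_0$. The group $W_J$ fixes
$t$ and preserves $R_0$. Hence $t$ acts in the same way on both sides of
$E''$, and by induction $U=U_0[t]$ and $V=V_0[t]$ for graded
$R_0$-bimodules $U_0,V_0$. Division with remainder by the monic
polynomial $\alpha$ gives $U=\alpha U\oplus U_0$. Consequently
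$E''=U\oplus\psi^{-1}(U_0)$ as graded $R_0$-bimodules. So $V_0$ lifts to
$E''$, and extending the lift $t$-linearly proves the claim.

Now (\ref{two}) becomes
\[
Y_\sigma(B_sB)\cong Y_\sigma(-1)\oplus Y_{s\sigma},\qquad
Y_{s\sigma}(B_sB)\cong Y_\sigma\oplus Y_{s\sigma}(1).
\]
This agrees with $C_sH_\sigma=q^{-1}H_\sigma+H_{s\sigma}$ and
$C_sH_{s\sigma}=H_\sigma+qH_{s\sigma}$. The new subquotients are free
right modules, so Lemma~\ref{order} applies to $B_sX$. \qed

\medskip

The $Y_\sigma$ are additive functors which commute with shifts. So they
take Soergel bimodules to Soergel bimodules. In the case $J=\emptyset$,
$\tau=e$, we define the {\em character} $\ch B\in\cH$ by letting the
coefficient of $H_w$ be the graded rank of $Y_w(B)$. By the proposition,
$\ch(B_{s_{i_1}}\cdots B_{s_{i_r}})=C_{s_{i_1}}\cdots C_{s_{i_r}}$.

Let $\cB$ be the class of bimodules $B$ such that $B\oplus B'\cong B''$
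for some finite sums $B',B''$ of unshifted Bott--Samelson bimodules. It
is closed under direct sums and under $B\mapsto BB_s$. If $B_1$ and
$B_1\oplus B_2$ belong to $\cB$, so does $B_2$. By additivity, every
$B\in\cB$ satisfies $\ch(BB_s)=(\ch B)C_s$ and, for all $J$ and $\tau$,
\begin{equation}\label{char}
(\ch B)H_\tau=\sum_{\sigma\in W^J}H_\sigma\ch Y_\sigma(B),\qquad
\ch Y_\sigma(B)\in\cH_J.
\end{equation}

\begin{Lem}\label{hom}
For $B,B'\in\cB$, the bimodule maps of all degrees form a free right
module $\Hom(B,B')$ of graded rank $(\ch B,\ch B')$. The map
$\Hom(B,B')\otimes_R\bR\to\Hom_R(\un B,\un B')$ is injective. In
particular, a nonzero map of lowest degree has nonzero reduction.
\end{Lem}

\pof By additivity we may assume that $B,B'$ are Bott--Samelson
bimodules. Put $\partial f=(f-s(f))/(x_i-x_{i+1})$ for $s=s_i$. The
pairing $\partial(fg)$ on $R$ is perfect over $R^s$. Hence the functor
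$B_s\otimes_R-$ on graded left modules is self-adjoint. By naturality,
the adjunction applies to bimodules and commutes with reduction. Since
also $(C_sh,h')=(h,C_sh')$, we may move all factors of $B$ to the other
side and assume that $B=R$. Now $\Hom(R,B')$ is the first step $Y_e(B')$
of the filtration for $J=\emptyset$, $\tau=e$. It has graded rank
$(1,\ch B')$. All subquotients of the filtration are free, so it is a
direct summand of the right module $B'$. \qed

\section{The quadratic form}

A {\em Lefschetz space of weight $m$} is a finite dimensional graded real
vector space $M$, concentrated in degrees congruent to $m$ modulo $2$,
with a nondegenerate symmetric form of degree $0$ and a self-adjoint
operator $L$ of degree $2$. For $k\ge-1$, $k\equiv m\pmod 2$, put
\[
P_k=\{u\in M^{-k}\mid L^{k+1}u=0\},\qquad \epsilon_k=(-1)^{(m-k)/2}.
\]
Thus $P_{-1}=0$. We call $M$ {\em positive} (resp.\ {\em semipositive})
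if the form $\epsilon_k\la u,L^ku\ra$ is positive definite (resp.\
semidefinite) on $P_k$ for all $k\ge0$. If $M$ is positive, then
$L^k:M^{-k}\to M^k$ is injective for $k\ge0$, hence bijective, and so
\begin{equation}\label{prim}
M^{-k}=P_k\oplus LM^{-k-2}\qquad(k\ge-1).
\end{equation}

Let $M$ be positive of weight $m$, and let $\tilde M$ be a Lefschetz
space of weight $m+1$. Suppose that $\mu:\tilde M\to M$ is a surjection
of degree $1$ which commutes with $L$ and satisfies
$\ker\mu=\operatorname{im}\mu^*$. For real $\zeta$ put
$L_\zeta=L+\zeta\mu^*\mu$ on $\tilde M$. Since $\mu\mu^*=0$, we have
$\mu L_\zeta=L\mu$ and $L_\zeta\mu^*=\mu^*L$.

\begin{Def}
For $u\in P_k$, choose $a\in\tilde M^{-k-1}$ with $\mu a=u$, and set
\[
Q_\zeta(u)=\epsilon_k\la a,L_\zeta^{k+1}a\ra,\qquad Q=Q_0.
\]
\end{Def}

This does not depend on $a$, because
$\la\mu^*r,L_\zeta^{k+1}a\ra=\la r,L^{k+1}u\ra=0$ for all $r$. From
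$(\mu^*\mu)^2=0$ we get
\begin{equation}\label{lin}
Q_\zeta(u)=Q(u)+(k+1)\zeta\,\epsilon_k\la u,L^ku\ra\qquad(k\ge0).
\end{equation}

\begin{Lem}\label{key}
\begin{enumerate}
\item If $Q_\zeta$ is positive definite (resp.\ semidefinite) on every
$P_k$, then $\tilde M$ with the operator $L_\zeta$ is positive (resp.\
semipositive).
\item If $Q$ is not positive definite on $P_k$, then there are
$\zeta\ge0$ and $a\in\tilde M^{-k-1}$ with $\mu a\ne0$ and
$L_\zeta^{k+1}a=0$.
\end{enumerate}
\end{Lem}

\pof (1) Let $a\in\tilde M^{-k-1}$, $k\ge-1$, satisfy
$L_\zeta^{k+2}a=0$. By (\ref{prim}), $\mu a=u+Lu'$ with $u\in P_k$.
Applying $L^{k+2}$ shows that $u'\in P_{k+2}$. Choose a lift $a'$ of $u'$
and compute $Q_\zeta(u)$ with the lift $a-L_\zeta a'$. The cross terms
vanish and $\epsilon_{k+2}=-\epsilon_k$, so
\[
\epsilon_k\la a,L_\zeta^{k+1}a\ra=Q_\zeta(u)+Q_\zeta(u')\ge0.
\]
The sign $\epsilon_k$ is the one required in weight $m+1$ and degree
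$-k-1$. In the definite case, equality forces $\mu a=0$. Then $a=\mu^*r$
with $r\in M^{-k-2}$. As $\mu^*$ is injective, $L^{k+2}r=0$, and so
$r=0$.

(2) The smallest eigenvalue of $Q$ relative to the definite form
$\epsilon_k\la u,L^ku\ra$ is at most $0$. By (\ref{lin}), some $Q_\zeta$
with $\zeta\ge0$ has a vector $u\ne0$ in its radical. Let $a$ be a lift
of $u$. Since $L^{k+1}u=0$, we have $L_\zeta^{k+1}a=\mu^*r$ with
$r\in M^k$. The condition on $u$ says that $r$ is orthogonal to $P_k$,
the kernel of $L^{k+1}$ on $M^{-k}$. Hence $r=L^{k+1}r'$ for some
$r'\in M^{-k-2}$, and $a-\mu^*r'$ is as required. \qed

\section{An inductive construction}

A {\em form} on $B\in\cB$ is a perfect symmetric pairing $B\times B\to R$
of degree $0$, bilinear for the right action, for which left
multiplications are self-adjoint. Let $\rho=-\sum_jjx_j$, and let $L$ be
left multiplication by $\rho$.

For $s=s_i$, the bimodule $BB_s=B\otimes_{R^s}R(1)$ carries the form
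\[
\la b\otimes f,b'\otimes f'\ra=\partial(\la b,b'\ra)ff'.
\]
It is perfect because $\partial(fg)$ is perfect over $R^s$. The map
$\mu:BB_s\to B$, $b\otimes f\mapsto bf$, has degree $1$, and its adjoint
is $\mu^*b=bx_i\otimes1-b\otimes x_{i+1}$. The ideal of positive degree
polynomials is generated by $x_i$ and $s$-invariants. Therefore
$\ker\mu=\operatorname{im}\mu^*$ on $\un{BB_s}$. So whenever $\un B$ is
positive, Section 4 applies to $M=\un B$ and $\tilde M=\un{BB_s}$. We
write $Q^{B,s}$ for the resulting form $Q$.

A bimodule map $\delta:B\to N$ between bimodules with forms induces
$\tilde\delta=\delta\otimes1:BB_s\to NB_s$. This map is compatible with
$\mu$ and $\mu^*$, and its adjoint is $\delta^*\otimes1$. Suppose that
\begin{equation}\label{fac}
Lb=\delta^*\delta b+b\,w^{-1}(\rho)\qquad(b\in B).
\end{equation}
Every linear polynomial $\lambda$ satisfies
$b\lambda\otimes1=\partial(\lambda)\mu^*b+b\otimes s(\lambda)$, as one
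checks on $x_i$ and on $s$-invariants. Taking $\lambda=w^{-1}(\rho)$, we
find for $a\in BB_s$ that
\begin{equation}\label{facs}
La=\tilde\delta^*\tilde\delta a+\gamma\,\mu^*\mu a+a\,(ws)^{-1}(\rho),
\qquad\gamma=w(i+1)-w(i).
\end{equation}
Here $\gamma>0$ exactly when $ws>w$.

\begin{Def}
A bimodule $B\in\cB$ with a form is {\em pure of weight $m$} if $\un B$
is a positive Lefschetz space of weight $m$ and
$\ch B\in\sum_{\ell(y)\le m}\bZ C_y$.
\end{Def}

By Lemma~\ref{hom} and (\ref{orth}), there are no nonzero maps of
negative degree between pure bimodules. If $B,B'$ are pure and
$\ch B=C_y$, then the dimension of the space of degree $0$ maps $B\to B'$
is the coefficient of $C_y$ in $\ch B'$. In particular, the degree $0$
endomorphisms of $B$ are scalars. If a real multiple of the form makes
$B$ pure of another weight, then $Q^{B,s}$ changes only by a positive
factor. We shall therefore not distinguish such rescaled copies of $B$.

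\begin{Lem}\label{split}
Let $B$ be pure with $\ch B=C_y$.
\begin{enumerate}
\item If $B'$ is pure of weight $m$ and $C_y$ occurs in $\ch B'$, then
$B'$ is the orthogonal sum of a copy of $B$ and a complement, both pure
of weight $m$.
\item If $ys<y$, then $Q^{B,s}=0$ and $BB_s\cong B(1)\oplus B(-1)$. If
moreover $B'$ is pure with $\ch B'=C_w$, $w\ne y$, then $f^*f=0$ for
every $f:B'\to BB_s$ of degree $1$.
\end{enumerate}
\end{Lem}

\pof (1) Take a nonzero $f:B\to B'$ of degree $0$. Its reduction is
nonzero by Lemma~\ref{hom}. The $P_k$ generate $\un B$ under $L$, so
$fu\ne0$ for some $u\in P_k$. Positivity of $\un B'$ gives
$\la fu,L^kfu\ra\ne0$. Thus the scalar $f^*f$ is nonzero, and
$B'=fB\oplus\ker f^*$.

(2) By (\ref{kl}) and Lemma~\ref{hom}, there is a map
$\varphi:B\to BB_s$ of degree $-1$ with nonzero reduction. Suppose that
the scalar $\mu\varphi$ is zero. Then the reduction of $\varphi$ is
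$\mu^*g$, where $g$ is an endomorphism of $\un B$ of degree $-2$
commuting with $L$. But $L^{k+1}$ is injective on $\un B^{-k-2}$, so $g$
kills every $P_k$, and $g=0$. This contradiction allows us to assume that
$\mu\varphi=1$. Computing $Q^{B,s}(u)$ with the lift $\varphi u$ then
gives $0$.

Next, $\varphi^*\mu^*=1$, and $\varphi^*\varphi=0$ because its degree is
negative. So the composite of
$(\varphi,\mu^*):B(1)\oplus B(-1)\to BB_s$ with $(\mu,\varphi^*)$ is
unitriangular. Thus $(\varphi,\mu^*)$ is a split injection between free
right modules of equal rank, hence an isomorphism. Write
$f=\varphi f_2+\mu^*f_0$. The map $f_0:B'\to B$ has degree $0$ and so
vanishes. Therefore $f^*f=f_2^*\varphi^*\varphi f_2=0$. \qed

\begin{Thm}\label{ind}
For every $w\in W$, of length $m$ say, there is a pure bimodule $B_w$ of
weight $m$ with the following properties.
\begin{enumerate}
\item $\ch B_w=C_w$.
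\item There are a pure bimodule $N$ of weight $m-1$ and a map
$\delta:B_w\to N$ of degree $1$ which satisfy (\ref{fac}).
\item If $ws>w$, then $Q^{B_w,s}$ is positive definite on every $P_k$,
and $B_wB_s$ is pure of weight $m+1$.
\end{enumerate}
\end{Thm}

\pof We use induction on $m$. By Lemma~\ref{split}(1), every pure
bimodule of weight less than $m$ is then an orthogonal sum of copies of
bimodules $B_y$ with $\ell(y)<m$.

We first prove (1) and (2). For $w=e$ take $B_e=R$ and $N=0$. Otherwise
write $w=xs$ with $x<w$. By (3) for $x$, the bimodule $B_xB_s$ is pure of
weight $m$. By (\ref{kl}) and Lemma~\ref{split}(1), we may split off
copies of shorter $B_y$ until an orthogonal summand $B_w$ of character
$C_w$ is left.

Let $\delta_x:B_x\to N_x$ be given by (2) for $x$. By (\ref{facs}), the
restriction to $B_w$ of
\[
(\tilde\delta_x,\sqrt\gamma\,\mu):B_xB_s\to N_xB_s\oplus B_x
\]
satisfies (\ref{fac}). Decompose $N_x$ into copies of bimodules $B_y$. By
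Lemma~\ref{split}(2), the components $B_w\to B_yB_s$ with $ys<y$
contribute nothing to $\delta^*\delta$, and we discard them. The
remaining part $N$ of the target is pure of weight $m-1$, by (3) for the
$y$ with $ys>y$. This proves (2).

Now let $s$ be any simple reflection with $ws>w$. The form $Q^{N,s}$ is
positive semidefinite: on a summand $B_y$ of $N$ it is definite if
$ys>y$, by induction, and zero if $ys<y$, by Lemma~\ref{split}(2). By
(\ref{lin}) and Lemma~\ref{key}(1), the space $\un{NB_s}$ with the
operator $L_\zeta$ is semipositive of weight $m$ for every $\zeta\ge0$.

Suppose that $Q^{B_w,s}$ is not positive definite on $P_k$. Take $\zeta$
and $a$ as in Lemma~\ref{key}(2). Then $u=\mu a$ is a nonzero element of
$P_k$, while $\tilde\delta a$ has degree $-k$ and is killed by
$L_\zeta^{k+1}$. On the reduction, (\ref{facs}) reads
$L_\zeta=\tilde\delta^*\tilde\delta+(\gamma+\zeta)\mu^*\mu$. Hence
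\[
0=\epsilon_k\la a,L_\zeta^{k+1}a\ra
=\epsilon_k\la\tilde\delta a,L_\zeta^k\tilde\delta a\ra
+(\gamma+\zeta)\,\epsilon_k\la u,L^ku\ra.
\]
The first term on the right is nonnegative and the second is positive, a
contradiction. So $Q^{B_w,s}$ is positive definite. By Lemma~\ref{key}(1)
and (\ref{kl}), $B_wB_s$ is pure of weight $m+1$. \qed

\section{The positivity}

\begin{Thm}\label{hecke}
For $w\in W$ and $\tau\in W^J$,
\[
C_wH_\tau\in\sum_{\sigma\in W^J,\ u\in W_J}\bN[q^{\pm1}]\,H_\sigma C_u.
\]
\end{Thm}

\pof By Theorem~\ref{ind} and Lemma~\ref{split}, each $B_yB_s$ is a
direct sum of shifts of bimodules $B_x$. The same is then true of every
Bott--Samelson bimodule. The $B_x$ are indecomposable, since their degree
$0$ endomorphisms are scalars. By the Krull--Schmidt theorem, every
Soergel bimodule is a sum of shifts of them, so its character lies in
$\sum_x\bN[q^{\pm1}]C_x$. Apply this to the $Y_\sigma(B_w)$ in
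(\ref{char}). Their characters lie in $\cH_J$, so only $x\in W_J$
occur. \qed

\begin{Thm}\label{main}
For all $A',A''\in M_n(\bN)$,
\[
b(A')b(A'')\in\sum_A\bN[q^{\pm1/2}]\,b(A).
\]
\end{Thm}

\pof Combine Proposition~\ref{dict} with Theorem~\ref{hecke}. \qed

\medskip

The half-integer powers come only from the normalization of the $Z(A)$.

\begin{Rem}
The multi-parameter algebra $\mathcal O_{q,P,Q}(M(n))$ of \cite{jz} is
the twist of $O_q(M(n))$ by the alternating bi-characters of the row and
column degrees whose values at $(e_k,e_i)$, $k>i$, are $p_{ki}q^{1/2}$
and $q_{ki}q^{-1/2}$. Such a twist preserves the bar action and the
elements $Z(A)$, hence the $b(A)$. It multiplies each product
$b(A')b(A'')$ by a monomial in the parameters. So positivity holds for
this algebra as well.
\end{Rem}

Two results of Zhang \cite{z} transfer the theorem to $SL(n)$. First,
$B^*$ is stable under multiplication by the quantum determinant, and its
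image in $O_q(SL(n))$ is a basis $K^*$. Second, under the Hopf pairing
and up to powers of $q^{1/2}$, the basis $K^*$ is dual to the canonical
basis of the modified quantum enveloping algebra of $\mathfrak{sl}_n$.

\begin{Thm}
The structure constants of the product of $O_q(SL(n))$ in the basis $K^*$
have nonnegative coefficients. So do those of the coproduct of the
modified quantum enveloping algebra of $\mathfrak{sl}_n$ in its canonical
basis.
\end{Thm}

\pof The first statement is the image of Theorem~\ref{main} under the
quotient map. The second is its transpose. \qed

\end{document}
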